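\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb, amsmath, enumerate, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\FQ}{\mathbb{F}_q}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\lcm}{lcm}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Lonely runners over large fields]{Lonely runners in function fields with a large field of constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The lonely runner conjecture has a function field form, due to Chow and Rimani\'c. It predicts that any set of fewer than $1+q+\cdots+q^k$ non-zero polynomials over $\FQ$ has loneliness at least $q^{-k}$. We prove this whenever $q \ge Ck^4$, where $C$ is an absolute constant, with no restriction on the degrees of the speeds. In the same range we determine all of the extremal sets.
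\end{abstract}

\maketitle

\section{Introduction}

The \emph{lonely runner conjecture} of Wills \cite{Wi67} and Cusick \cite{Cu73} says that if $n$ runners leave the origin of a circular track of length $1$, with constant non-zero speeds, then at some moment all of them are at distance at least $1/(n+1)$ from the origin. Computer-assisted proofs now reach $n \le 14$, see \cite{Al26}. For general $n$ the union bound gives the distance $1/(2n)$. This was improved by Tao \cite{Ta18} and Bedert \cite{Be25}, and lately by a constant factor; an account is given in \cite{Pe26}. In that paper Peng proves the conjecture for large $n$ and positive integer speeds up to $(2+\eps)n$, and describes the shape of the tight instances in this range. We refer to \cite{PS24} for a survey.

This article concerns the polynomial version of the problem. When the field of constants is large, we obtain the sharp bound and classify the extremal sets, however large the speeds may be.

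\subsection{Function fields}

Let $q$ be a prime power. Speeds are now non-zero elements of $\FQ[T]$, and times are elements of $\mathbb T = T^{-1}\FQ[[T^{-1}]]$. For a Laurent series $x = \sum_i x_i T^i \in \FQ((T^{-1}))$, put $|x| = q^{-j}$, where $j \ge 1$ is least such that $x_{-j} \ne 0$, and put $|x|=0$ if there is no such $j$. The \emph{loneliness} of a finite non-empty set $\cF$ of speeds is
\[
\delta(\cF) = \sup_{\alpha \in \mathbb T} \min_{f \in \cF} |\alpha f|.
\]
Write $\theta_k = 1+q+\cdots+q^k$. Chow and Rimani\'c proposed the following.

\begin{conj}[\cite{CR19}]\label{conj}
If $1 \le |\cF| < \theta_k$ then $\delta(\cF) \ge q^{-k}$.
\end{conj}

They showed that $|\cF| \le q^k$ suffices, which settles the case $k=1$, and they verified the conjecture for speeds of degree at most about $q$. For unrestricted degrees, their main result goes nearly half of the way when $k=2$.

\begin{thm}[\cite{CR19}]\label{half}
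There is an absolute constant $C_0$ such that $\delta(\cF) \ge q^{-2}$ whenever $|\cF| \le q^2+0.4877q-C_0$.
\end{thm}

They also reached the sharp bound for $k=2$ and $q \ge 8$, under the hypothesis that $\cF$ contains a large sunflower. A recent preprint of Hu \cite{Hu26}, which we quote from memory and do not use, raises $0.4877$ to about $0.58$ for large $q$, and obtains the bound $q^k+c_kq^{2/3}$ for fixed $k$ and large $q$. It also reports a counterexample with thirteen speeds when $q=2$ and $k=3$, so some condition on $q$ is to be expected.

\subsection{Principal findings}

Our first result confirms the conjecture as soon as $q$ exceeds a fixed power of $k$.

\begin{thm}[The conjecture over large fields]\label{main}
There is an absolute constant $C$ with the following property. If $k \ge 2$ and $q \ge Ck^4$, then every set $\cF \subseteq \FQ[T] \setminus \{0\}$ with
\[
1 \le |\cF| \le q^k+q^{k-1}+\cdots+q
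\]
satisfies $\delta(\cF) \ge q^{-k}$.
\end{thm}

In particular, for large $q$ the bound in Theorem \ref{half} may be replaced by the optimal one, namely $q^2+q$.

There are many sets showing that Theorem \ref{main} is sharp. Let $L$ be any $(k+1)$-dimensional $\FQ$-subspace of $\FQ[T]$, and choose one non-zero polynomial from each one-dimensional subspace of $L$. We call the resulting set of $\theta_k$ speeds a \emph{linear family of order $k$}. For a given $\alpha$, the inequality $|\alpha f| < q^{-k}$ amounts to $k$ linear conditions on $f$, so it has a non-zero solution in $L$. A linear family of order $k$ therefore has loneliness less than $q^{-k}$. The example in \cite{CR19} is the case $L = \langle 1,T,\ldots,T^k\rangle$. Our second result says that there is no other obstruction, even a little way past the threshold.

\begin{thm}[Linear families are the only obstruction]\label{inverse}
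There is an absolute constant $C$ with the following property. Let $k \ge 2$ and $q \ge Ck^4$, and let $\cF \subseteq \FQ[T] \setminus \{0\}$ satisfy
\begin{equation}\label{size}
1 \le |\cF| \le q^k+q^{k-1}+q^{k-7/4}.
\end{equation}
Then $\delta(\cF) < q^{-k}$ if and only if $\cF$ contains a linear family of order $k$.
\end{thm}

As $\theta_k \le q^k+q^{k-1}+2q^{k-2}$, Theorem \ref{inverse} implies Theorem \ref{main}. It also shows that the sets of size $\theta_k$ and loneliness less than $q^{-k}$ are precisely the linear families of order $k$.

The constant $C$ is effective, but we have not computed it. We prove nothing for $q<Ck^4$. In particular, we do not know whether a lower bound on $q$ that is independent of $k$ would suffice. Our argument compares events of probability about $1/k$ with errors of size at least $1/q$, so it cannot give this.

\subsection{Methods}

We begin, as in \cite{CR19}, with a covering of a vector space by subspaces of codimension $k$, one for each runner. Under \eqref{size} these subspaces overlap very little. However, any two of them do meet, so the overlaps must be concentrated at times when many runners are near the origin together. After discarding a few speeds, we show that if two random runners are near the origin then, typically, so are about $q$ runners in all.

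The main task is to prove that this crowd essentially consists of the $\FQ$-linear combinations of the two given speeds. We attach a polynomial $\Delta$ to each time at which the two runners are near the origin, and study how the crowd depends on the prime factors of $\Delta$. If the speeds have small degree, then the size of the crowd is a supermodular function of $\Delta$, and a random splitting process lets us remove all the factors. If the degree is large, then we look at those $\Delta$ which have no small prime factor. Once most lines through two speeds are known to be almost full, most speeds lie in one subspace, and a direct count completes the proof.

Several ingredients have antecedents. The shift in Lemma \ref{tidy} is a form of the \emph{pre-jump} technique, see \cite{BGGST98}. Lemma \ref{duality} is Macaulay duality for two binary forms. The passage from lines to a subspace is a standard argument going back to Fournier \cite{Fo77}. The growth argument in Lemma \ref{model} is of a kind used to bound the rank of locally correctable codes, see \cite{BDSS16}. We prove what we need in each case. Theorem \ref{inverse} may also be compared with the Bose--Burton theorem \cite{BB66} on sets meeting \emph{every} subspace of codimension $k$, and with characterisations of projective space by ample vector bundles with small Chern numbers, see \cite{Ba89}. These analogies guided the proof.

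\subsection{Organisation}

In \S\ref{s:cover} we set up the covering problem. In \S\ref{s:exact} we deduce Theorem \ref{inverse} from an approximate version, and in \S\ref{s:lines} we reduce the latter to a statement about lines. We estimate the size of a crowd in \S\ref{s:crowds}. The statement about lines is proved in Sections \ref{s:small} and \ref{s:large}.

Throughout, $k \ge 2$ and $q \ge Ck^4$, with $C$ sufficiently large. Thus $q$ is large and $k \le q^{1/4}$. Implied constants are absolute, and do not depend on $C$. We write $x_+=\max\{x,0\}$.

\section{A covering problem for binary forms}\label{s:cover}

It is convenient to homogenise. Let $R_n$ be the space of forms of degree $n$ in $\FQ[X,Y]$, with $R_n=\{0\}$ for $n<0$. We identify $R_n$ with the polynomials in $T=X/Y$ of degree at most $n$. A \emph{prime} is an irreducible form, taken up to scalars, and $v_P$ is the valuation at the prime $P$.

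For a functional $\gamma \in R_n^*$ and a form $u \in R_e$, define $u\gamma \in R_{n-e}^*$ by $(u\gamma)(x)=\gamma(ux)$. If $u \ne 0$ then the map $\gamma \mapsto u\gamma$ is surjective. For non-zero $f,g \in R_D$ and $j \ge 1$, put
\[
\ker_j(f)=\{\gamma \in R_{D+j-1}^* : f\gamma=0\}, \qquad \ker_j(f,g)=\ker_j(f) \cap \ker_j(g).
\]
Then $\ker_j(f)$ has codimension $j$. We omit the subscript when $j=k$.

A time $\alpha \in \mathbb T$ defines a functional on $R_{D+k-1}$, which sends $x$ to the coefficient of $T^{-1}$ in $\alpha x$, and every functional arises in this way. We have $|\alpha f|<q^{-k}$ exactly when this functional vanishes on $fR_{k-1}$. This gives the following restatement of \cite[Lemma 2.1]{CR19}.

\begin{lem}[Covering version]\label{cover}
A non-empty set $\cF \subseteq R_D \setminus \{0\}$ satisfies $\delta(\cF)<q^{-k}$ if and only if $\bigcup_{f \in \cF} \ker(f)=R_{D+k-1}^*$.
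\end{lem}

Proportional speeds have the same kernel, so we may keep just one of them. By a \emph{small cover} we mean a set of pairwise non-proportional forms in $R_D \setminus \{0\}$ which satisfies \eqref{size} and whose kernels cover $R_{D+k-1}^*$.

The \emph{height} of a pair of non-zero forms $f,g \in R_D$ is
\[
H(f,g)=D-\deg \gcd(f,g).
\]
By unique factorisation,
\begin{equation}\label{meet}
fR_{j-1} \cap gR_{j-1}=\lcm(f,g)R_{j-1-H(f,g)},
\end{equation}
so $\ker_j(f,g)$ has codimension $j+\min\{j,H(f,g)\}$. A similar dimension count shows that if $u$ and $v$ are coprime then
\begin{equation}\label{bezout}
uR_{n-\deg u}+vR_{n-\deg v}=R_n \qquad (n \ge \deg(uv)-1).
\end{equation}
In this situation, a functional $\gamma \in R_n^*$ with $u\gamma=0$ and $v\gamma=0$ must vanish.

Next we introduce the polynomial $\Delta$.

\begin{lem}[Duality]\label{duality}
Let $f,g \in R_D$ have height $H \ge 2$. Write $f=df_1$ and $g=dg_1$, where $d=\gcd(f,g)$.
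\begin{enumerate}[(i)]
\item There exists $\omega \in R_{2H-2}^*$ such that a form $z$ of degree at most $2H-2$ satisfies $z\omega=0$ if and only if it lies in the ideal $(f_1,g_1)$.
\item If $1 \le j<H$ and $\gamma \in \ker_j(f,g)$, then $d\gamma=\Delta(\gamma)\omega$ for a unique $\Delta(\gamma) \in R_{H-1-j}$. The map $\Delta:\ker_j(f,g) \to R_{H-1-j}$ is linear and surjective. If $j \ge 2$ and $\ell \in R_1$ then $\Delta(\ell\gamma)=\ell\Delta(\gamma)$.
\end{enumerate}
\end{lem}

\begin{proof}
The ideal meets $R_{2H-2}$ in a hyperplane, and we take $\omega$ to have this hyperplane as its kernel. Elements of the ideal then annihilate $\omega$. We prove the converse by downward induction on $\deg z$, the case $\deg z=2H-2$ being clear. If $\deg z<2H-2$ and $z\omega=0$, then by induction $Xz=af_1+bg_1$ and $Yz=a'f_1+b'g_1$ for some forms $a,b,a',b'$. Hence
\[
(Ya-Xa')f_1+(Yb-Xb')g_1=0.
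\]
The coefficients have degree less than $H$, so they vanish. Thus $X$ divides $a$ and $b$, and $z \in (f_1,g_1)$.

By (i), the map $\Delta \mapsto \Delta\omega$ from $R_{H-1-j}$ to $\ker_j(f_1,g_1)$ is injective. Both spaces have dimension $H-j$, so it is bijective. As $\gamma \mapsto d\gamma$ maps $\ker_j(f,g)$ onto $\ker_j(f_1,g_1)$, we obtain (ii).
\end{proof}

Finally, we recall some standard facts \cite[Chapter 2]{Ro02}. Let $\cM_e$ be the set of monic polynomials of degree $e$, regarded as a subset of $R_e$. The von Mangoldt function $\Lambda$ satisfies $\sum_{u \in \cM_e}\Lambda(u)=q^e$ for $e \ge 1$, and proper prime powers contribute at most $2q^{e/2}$ to this sum. It follows that
\begin{equation}\label{mertens}
\sum_{\deg P \le k} q^{-\deg P} \le \log k+O(1), \qquad \prod_{\deg P \le k}(1-q^{-\deg P}) \gg \frac1k.
\end{equation}

\section{Speeds close to a linear family}\label{s:exact}

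In this section we deduce Theorem \ref{inverse} from the following approximate version. A \emph{point} of a vector space is a one-dimensional subspace.

\begin{prop}[Most of a linear family]\label{approx}
If $\cF \subseteq R_D$ is a small cover, then there is a $(k+1)$-dimensional subspace $L \le R_D$ such that all but at most $q^k/4$ points of $L$ are represented in $\cF$.
\end{prop}

Call $g$ a \emph{neighbour} of $f$ if $1 \le H(f,g) \le k$. If $H(f,g)>k$ then $\ker(g)$ covers a proportion $q^{-k}$ of $\ker(f)$. A neighbour may cover much more, so we treat the neighbours collectively.

\begin{lem}[Neighbours]\label{neighbours}
Let $f \in R_D \setminus \{0\}$.
\begin{enumerate}[(i)]
\item A proportion $\gg 1/k$ of $\ker(f)$ lies in the kernel of no neighbour of $f$.
\item If $L \le R_D$ has dimension $k+1$, then the kernels of the neighbours of $f$ in $L$ cover a proportion at most $(k+1)/q$ of $\ker(f)$.
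\end{enumerate}
\end{lem}

\begin{proof}
For $b \mid f$, let $E_b=\{\alpha \in \ker(f) : (f/b)\alpha=0\}$. This has density $q^{-\deg b}$ in $\ker(f)$. By \eqref{bezout} we have $E_b \cap E_{b'}=E_{bb'}$ for coprime $b$ and $b'$, so the events $E_P$, for primes $P \mid f$, are independent. If $g$ is a neighbour of $f$, then \eqref{bezout} also gives $\ker(f,g)=E_b$, where $b=f/\gcd(f,g)$. Therefore $\ker(f,g) \subseteq E_P$ for every prime $P$ with $v_P(g)<v_P(f)$. There is at least one such prime, and it has degree at most $k$. Now (i) follows from \eqref{mertens}.

For (ii), put $L_0=L$. If $L_{i-1}$ contains a neighbour $g$ of $f$, choose a prime $P_i$ with $v_{P_i}(g)<v_{P_i}(f)$, and put
\[
L_i=\{h \in L_{i-1} : v_{P_i}(h) \ge v_{P_i}(f)\}.
\]
The dimension drops each time, so the process ends after at most $k+1$ steps. Every neighbour $g \in L$ is removed at some step $i$, and then $\ker(f,g) \subseteq E_{P_i}$.
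\end{proof}

\begin{proof}[Proof of Theorem \ref{inverse}, assuming Proposition \ref{approx}]
We must show that a small cover $\cF$ contains a linear family. Take $L$ as in the proposition. Let $M$ consist of one representative of each point of $L$ that is not represented in $\cF$, and let $J=\cF \setminus L$. Then
\[
|\cF|=\theta_k-|M|+|J|, \qquad |M| \le q^k/4.
\]
Suppose for a contradiction that $M \ne \emptyset$.

Let $f \in M$. The space $\ker(f,g)$ depends only on the span of $f$ and $g$, and $f$ lies in $\theta_{k-1}$ two-dimensional subspaces of $L$. Hence
\begin{equation}\label{far}
\Bigl|\bigcup_{g \in L \setminus \{0\},\ H(f,g)>k} \ker(f,g)\Bigr| \le \frac{\theta_{k-1}}{q^k}|\ker(f)| \le \frac2q|\ker(f)|.
\end{equation}
Together with Lemma \ref{neighbours}(ii), this shows that at least three quarters of $\ker(f)$ lies in the kernel of no other point of $L$. As $f$ runs over $M$, these parts are disjoint, and they have to be covered by $J$.

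On the other hand, let $g \in J$. By Lemma \ref{neighbours}(ii), applied to $g$, the proportion of $\ker(g)$ lying in $\bigcup_{f \in M}\ker(f)$ is at most $(k+1)/q+|M|q^{-k} \le 3/8$. We conclude that $|J| \ge 2|M|$. Thus $|\cF| \ge \theta_k+|J|/2$, and \eqref{size} yields $|J| \le 2q^{k-7/4}$.

Now fix $f \in M$. By \eqref{far}, the elements of $\cF$ that are not neighbours of $f$ cover a proportion at most $2/q+|J|q^{-k} \le 4/q$ of $\ker(f)$. The neighbours miss a proportion $\gg 1/k$, by Lemma \ref{neighbours}(i). As $q \ge Ck^4$, some element of $\ker(f)$ is not covered, which is the desired contradiction.
\end{proof}

\section{From lines to subspaces}\label{s:lines}

It remains to prove Proposition \ref{approx}. Fix a small cover $\cF$, and write
\[
|\cF|=(1+\eps)q^k, \qquad 0 \le \eps \le q^{-1}+q^{-7/4}.
\]
We start by discarding some inefficient runners.

\begin{lem}[No popular primes]\label{tidy}
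There is a set $\cF^* \subseteq \cF$ with $|\cF \setminus \cF^*| \le 4\eps q^k$ whose greatest common divisor $W$ has the following property. For each prime $P$, at most $5\eps q^k$ elements $f \in \cF$ satisfy $v_P(f)>v_P(W)$.
\end{lem}

\begin{proof}
For $f \in \cF$, let $\pi_f$ be the proportion of $\ker(f)$ lying in the kernel of no other element of $\cF$. Every functional is covered, and the mean multiplicity is $1+\eps$, so a proportion at least $1-\eps$ is covered exactly once. Therefore
\begin{equation}\label{private}
\sum_{f \in \cF}(1-\pi_f) \le 2\eps q^k.
\end{equation}
We claim that for every $f \in \cF$ and every prime $P$,
\begin{equation}\label{jump}
\#\{g \in \cF : v_P(g) \le v_P(f)\} \ge \pi_f q^k.
\end{equation}

Put $v=v_P(f)$, and let $I_i$ be the space of multiples of $P^i$ in $R_{D+k-1}$. The dimension $e$ of $I_v/I_{v+1}$ satisfies $1 \le e \le \deg P$. Choose $\alpha \in \ker(f)$ uniformly. Independently, choose $\eta$ uniformly among the functionals that vanish on $I_{v+1}$ but not on $I_v$. If $v_P(g)>v$ then $g\eta=0$. So whenever $\alpha$ is covered by $f$ alone, the functional $\alpha+\eta$ must be covered by some $g$ with $v_P(g) \le v$. It suffices to show that each such $g$ covers $\alpha+\eta$ with probability at most $q^{-k}$.

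Let $U=fR_{k-1} \cap gR_{k-1}$ and $j=\dim U$. Given $\eta$, the probability that $\alpha+\eta \in \ker(g)$ is at most $q^{j-k}$, and it is zero unless $\eta$ vanishes on $U$. By \eqref{meet}, and since $v_P(\lcm(f,g))=v$, the image of $U$ in $I_v/I_{v+1}$ has dimension $\min\{j,\deg P\}$. If $j \ge \deg P$ then this image is everything, and $\eta$ cannot vanish on $U$. Otherwise $\eta$ vanishes on $U$ with probability $(q^{e-j}-1)/(q^e-1) \le q^{-j}$. This proves \eqref{jump}.

Let $\cF^*=\{f \in \cF : \pi_f \ge 1/2\}$, so that $|\cF \setminus \cF^*| \le 4\eps q^k$ by \eqref{private}. Suppose that exactly $\nu q^k$ elements of $\cF$ satisfy $v_P(f)>v_P(W)$. Applying \eqref{jump} to an element of $\cF^*$ of least valuation, we see that there are at least $q^k/2$ other elements. Each of those has $\pi_f \le 1+\eps-\nu$, again by \eqref{jump}. Now \eqref{private} gives $\nu-\eps \le 4\eps$.
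\end{proof}

Put $\cG=\{f/W : f \in \cF^*\}$ and $N=|\cG|$. For the rest of the paper we work with $\cG$, and \emph{$D$ denotes the degree of the forms in $\cG$}. For $j \ge 1$ and $\gamma \in R_{D+j-1}^*$, define the \emph{crowd}
\[
Z(\gamma)=\{h \in \cG : h\gamma=0\}.
\]
Note that $Z(\gamma) \subseteq Z(u\gamma)$ for any form $u$ of degree less than $j$. As $\alpha \mapsto W\alpha$ is surjective, Lemma \ref{tidy} has the following consequences.
\begin{enumerate}[(a)]
\item We have $N=q^k(1+O(1/q))$. In particular $N>\theta_{k-1}$, so $D \ge k$.
\item Each prime divides $O(N/q)$ elements of $\cG$. Hence a non-zero form of degree $s$ has a common factor with $O(sN/q)$ elements of $\cG$.
\item For uniformly random $\alpha \in R_{D+k-1}^*$, we have
\[
\PP(Z(\alpha)=\emptyset) \ll 1/q, \qquad \EE(|Z(\alpha)|-1)_+ \le \eps.
\]
\end{enumerate}

From now on, whenever $f$ and $g$ are random they are independent and uniform in $\cG$. For integers $0 \le y<D$, we have
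\begin{equation}\label{height}
\PP(H(f,g) \le y) \ll (y+1)/q.
\end{equation}
Indeed, $f$ has a divisor of degree greater than $y$ with at most $y+1$ prime factors. If $H(f,g) \le y$ then one of these primes divides $g$, so (b) applies.

To measure how far a number $x \ge 0$ lies below or above $q$, put
\[
\phi_-(x)=(1-x/q)_+, \qquad \phi_+(x)=\min\{1,(x/q-1)_+\}.
\]
Let $n(f,g)$ be the number of elements of $\cG$ in the $\FQ$-span of $f$ and $g$.

\begin{prop}[Most lines are almost full]\label{full}
If $D>k$ then
\[
\EE\,\phi_-(n(f,g)) \le 1/200.
\]
\end{prop}

\begin{proof}[Proof of Proposition \ref{approx}, assuming Proposition \ref{full}]
If $D=k$ then the subspace $WR_k$ has the required property, by (a). Suppose that $D>k$. Let $A$ be the set of all scalar multiples of elements of $\cG$, so that $|A|=q^{k+1}(1+O(1/q))$. For $z \in R_D$, put
\[
\partial(z)=|(A+z) \setminus A|/|A|.
\]
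This function is subadditive and invariant under non-zero scalars, and $\sum_z(1-\partial(z))=|A|$. If $f \ne g$ and $\lambda,\mu \in \FQ^\times$ are random, then $\lambda f+\mu g \notin A$ with probability $(q+1-n(f,g))/(q-1)$. Proposition \ref{full} therefore gives
\begin{equation}\label{almost}
\sum_{z \notin A}(1-\partial(z))=\sum_{z \in A}\partial(z) \le \Bigl(\frac1{200}+O(1/q)\Bigr)|A| \le \frac{|A|}{100}.
\end{equation}

Let $L=\{z : \partial(z) \le 1/10\}$. If a sum $z$ of two elements of $L$ is not in $L$, then $1/10<\partial(z) \le 1/5$. By \eqref{almost}, at least $4|A|/5$ elements $x$ have $\partial(x) \le 1/20$, and each of them satisfies $1/20<\partial(x+z) \le 1/4$. However, \eqref{almost} shows that $\partial$ takes a value in $(1/20,1/4]$ at most $|A|/5+|A|/75$ times. This contradiction proves that $L$ is a subspace.

By \eqref{almost} once more, we have $|A \setminus L| \le |A|/10$ and $|L \setminus A| \le |A|/90$. Hence $\dim L=k+1$, and $WL$ has the required property.
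\end{proof}

We assume henceforth that $D>k$.

\section{The size of a crowd}\label{s:crowds}

In this section we show that a crowd containing two random runners usually has about $q$ members. For $j \in \{k-1,k\}$, choose $f,g \in \cG$ at random, and then choose $\gamma \in \ker_j(f,g)$ uniformly. We write $\EE_j$ for expectation in this experiment, and $Z$ for $Z(\gamma)$. We shall also need to know that a sparse set of pairs $\Gamma \subseteq \cG^2$ accounts for little of the crowd, so we put
\[
b_\Gamma=\min\bigl\{1,\ q^{-1}\#\{h \in Z : (f,h) \in \Gamma\}\bigr\}.
\]

We begin with $j=k-1$. Here the covering property forces most crowds to have nearly $q$ members, and these members account for almost all of the available pairs.

\begin{lem}[One level down]\label{down}
We have $\PP(H(f,g)<k) \ll 1/q$. Moreover,
\[
\EE_{k-1}\,\phi_+(|Z|) \ll \frac1q, \qquad \EE_{k-1}\,b_\Gamma \ll \frac{|\Gamma|}{N^2}+\frac1q.
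\]
\end{lem}

\begin{proof}
Let $\beta \in R_{D+k-2}^*$. There are $q$ functionals $\alpha$ with $Y\alpha=\beta$. For each of them select, if possible, one element of $Z(\alpha)$ that is not divisible by $Y$. Let $S(\beta) \subseteq Z(\beta)$ be the set of selected elements.

If $f$ and $g$ are selected for distinct $\alpha$ and $\alpha'$, then $H(f,g) \ge k$, and in particular $f \ne g$. For otherwise \eqref{meet} shows that $\alpha-\alpha'$ vanishes at $X^{k-1-H(f,g)}\lcm(f,g)$. This form is not divisible by $Y$, and $\alpha-\alpha'$ also vanishes on the hyperplane of multiples of $Y$, so $\alpha=\alpha'$.

Let $\EE_\beta$ denote the uniform average over $\beta$. By (b) and (c), we have $\EE_\beta|S(\beta)|=q-O(1)$. Since $\EE_\beta|Z(\beta)|=Nq^{1-k}=q+O(1)$, it follows that
\[
\EE_\beta|Z(\beta) \setminus S(\beta)| \ll 1.
\]
Write $S=S(\gamma)$, and let $\cE$ be the event that $f$ and $g$ are distinct elements of $S$. On this event $\ker_{k-1}(f,g)$ has codimension $2k-2$. So for any function $\Psi$,
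\begin{equation}\label{pairs}
\EE_{k-1}[1_{\cE}\Psi(f,\gamma)]=\frac{q^{2k-2}}{N^2}\,\EE_\beta\Bigl[(|S(\beta)|-1)\sum_{f \in S(\beta)}\Psi(f,\beta)\Bigr].
\end{equation}
Taking $\Psi=1$ and using convexity, we find that $\cE$ has probability $1-O(1/q)$. This proves the first assertion. As $|S(\beta)| \le q$, the identity \eqref{pairs} also gives
\[
\EE_{k-1}\bigl[1_{\cE}|Z \setminus S|\bigr] \ll 1.
\]
The second assertion follows, because $|Z|-q \le |Z \setminus S|$. Finally, two given distinct elements of $\cG$ both lie in $S(\beta)$ with probability at most $q^{2-2k}$. Hence \eqref{pairs} yields
\[
\EE_{k-1}\bigl[1_{\cE}\,\#\{h \in S \setminus \{f\} : (f,h) \in \Gamma\}\bigr] \ll q^{-1}|\Gamma|q^{2-2k} \ll q|\Gamma|/N^2.
\]
The last two displays imply the third assertion.
\end{proof}

\begin{lem}[Crowds have about $q$ members]\label{crowd}
We have
\[
\EE_k\,\phi_\pm(|Z|) \ll q^{-3/4}, \qquad \EE_k\,b_\Gamma \ll \frac{|\Gamma|}{N^2}\log q+q^{-3/4}.
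\]
\end{lem}

\begin{proof}
Let $\Phi(f,Z) \in [0,1]$ be increasing in the set $Z$. We first show that
\begin{equation}\label{transfer}
\EE_k\,\Phi \ll (\log q)\,\EE_{k-1}\,\Phi+k/q.
\end{equation}
Choose $f$, $g$ and $\alpha \in \ker(f,g)$ at random. Independently, choose $\ell$ uniformly from the $q$ forms $X-\lambda Y$ with $\lambda \in \FQ$. Put $B=\lceil\log q\rceil$. We discard the outcomes for which $H(f,g) \le k$ or $\ell \mid f$. These have probability $O(k/q)$, by \eqref{height} and (b). Among the rest, we discard those for which $\Delta(\alpha)$ is divisible by at least $B$ of the forms $X-\lambda Y$. By Lemma \ref{duality} the form $\Delta(\alpha)$ is uniformly distributed. Treating $\Delta(\alpha)=0$ separately, we see that this has probability at most $1/q+\binom qB q^{-B} \ll 1/q$.

Fix $f,g$ with $H(f,g)>k$. The number of pairs $(\ell,\alpha)$ is $q^{D-k+1}=|\ker_{k-1}(f,g)|$. Each $\beta \in \ker_{k-1}(f,g)$ equals $\ell\alpha$ for at most $B$ surviving pairs. Indeed, if there is one such pair then $\Delta(\beta)=\ell\Delta(\alpha)$ is divisible by at most $B$ of the forms $X-\lambda Y$, so there are at most $B$ choices for $\ell$. Given $\ell \nmid f$, the equations $\ell\alpha=\beta$ and $f\alpha=0$ determine $\alpha$, by \eqref{bezout}. As $Z(\alpha) \subseteq Z(\ell\alpha)$, we obtain \eqref{transfer}.

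Combining \eqref{transfer} with Lemma \ref{down} gives the bounds for $\phi_+$ and $b_\Gamma$. For $\phi_-$, recall that $\ker(f,g)$ has codimension at most $2k$. A functional $\alpha$ lies in this space for $|Z(\alpha)|(|Z(\alpha)|-1)$ ordered pairs with $f \ne g$. So (a) and (c) give
\[
\EE_k\,\frac q{|Z|} \le \frac qN+\frac{q^{2k+1}}{N^2}\,\eps \le 1+O(q^{-3/4}).
\]
To finish, note that $\phi_-(x) \le q/x-1+\phi_+(x)$ for all $x>0$.
\end{proof}

\section{The case when the degree is small}\label{s:small}

Here we prove Proposition \ref{full} for $k<D \le 2k$. The crowd is then indexed by $\Delta$, and the line through $f$ and $g$ corresponds to $\Delta=1$. The previous section describes the crowd for $\Delta$ of two consecutive degrees. The following lemma carries this information down to degree zero.

\begin{lem}[Removing the factors]\label{tree}
Let $1 \le t \le q$. Let $F$ be a non-negative function on the monic polynomials of degree at most $t$, such that
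\begin{equation}\label{super}
F(\Delta)+F(\Delta uv) \ge F(\Delta u)+F(\Delta v)
\end{equation}
whenever $u$ and $v$ are coprime and $\deg(\Delta uv) \le t$. Then
\[
\phi_-(F(1)) \ll \bigl(t^3\,\EE_{\cM_{t-1}}\phi_-(F)\bigr)^{1/2}+\bigl(t^4\,\EE_{\cM_t}\phi_+(F)\bigr)^{1/2}+\frac tq,
\]
where $\EE_{\cM_i}$ denotes the average over $\cM_i$.
\end{lem}

\begin{proof}
Let $\tau$ count monic divisors. Logarithmic differentiation of its generating function gives
\begin{equation}\label{tau}
2\sum_{uv=\Delta}\Lambda(u)\tau(v)=\tau(\Delta)\deg\Delta.
\end{equation}
Define weights by $w=0$ on $\cM_1$ and, for $\deg\Delta \ge 2$,
\[
w(\Delta)=\frac1{\deg\Delta-1}\sum_{\substack{uv=\Delta\\ u,v \ne 1}}\Lambda(u)\bigl(2w(v)+\Lambda(v)\bigr).
\]
We prove by induction on $t$ that
\begin{equation}\label{weighted}
\phi_-(F(1)) \le \EE_{\cM_{t-1}}[\tau\,\phi_-(F)]+\EE_{\cM_t}[w\,\phi_+(F)]+\frac{t-1}q.
\end{equation}

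This is trivial for $t=1$. For $t \ge 2$, choose $e$ uniformly from $\{1,\ldots,t-1\}$. Then choose $u \in \cM_e$ and $v \in \cM_{t-e}$ independently, with probabilities $\Lambda(u)/q^e$ and $\Lambda(v)/q^{t-e}$. Given the prime power $u$, at most one prime power $v$ shares a factor with it, and this $v$ has probability at most $(t-e)/q^{t-e} \le 1/q$. So \eqref{super} implies that
\[
\phi_-(F(1)) \le \EE\bigl[\phi_-(F(u))+\phi_-(F(v))+\phi_+(F(uv))\bigr]+1/q.
\]
Apply the inductive hypothesis to $\Delta \mapsto F(u\Delta)$ with parameter $t-e$, and to $\Delta \mapsto F(v\Delta)$ with parameter $e$. The error terms add up to $(t-1)/q$. For $\Delta \in \cM_{t-1}$, the coefficient of $\phi_-(F(\Delta))$ is
\[
\frac{2q^{1-t}}{t-1}\sum_{uv=\Delta}\Lambda(u)\tau(v)=q^{1-t}\tau(\Delta).
\]
For $\Delta \in \cM_t$, the coefficient of $\phi_+(F(\Delta))$ is $q^{-t}w(\Delta)$, by the definition of $w$. This proves \eqref{weighted}.

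By the Cauchy--Schwarz inequality, and since $0 \le \phi_\pm \le 1$, it remains to show that
\[
\EE_{\cM_{t-1}}\tau^2 \ll t^3, \qquad \EE_{\cM_t}w^2 \ll t^4.
\]
The first bound holds because $\tau^2$ is at most the four-fold divisor function, whose mean on $\cM_{t-1}$ is $\binom{t+2}3$. For the second, put $w^*=2w+\Lambda$. Then $w^*=1$ on $\cM_1$, and
\[
w^*(\Delta)=\Lambda(\Delta)+\frac2{i-1}\sum_{\substack{uv=\Delta\\ u,v \ne 1}}\Lambda(u)w^*(v) \qquad (\Delta \in \cM_i,\ i \ge 2).
\]
Induction and \eqref{tau} give $w^*(\Delta) \le \tau(\Delta)\deg\Delta$. Thus $\EE_{\cM_t}w^2 \le tx_t$, where $x_i=\EE_{\cM_i}[w^*\tau]$.

The mean of $\Lambda\tau$ on $\cM_e$ equals $2$ if $e=1$, and is at most $2+2(e+1)q^{-e/2}$ if $e \ge 2$. So all of these means are bounded by some $\lambda=2+O(1/q)$. Since $\tau(uv) \le \tau(u)\tau(v)$, the sums $s_i=x_1+\cdots+x_i$ satisfy $s_1 \le \lambda$ and
\[
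s_i-s_{i-1}=x_i \le \lambda+\frac{2\lambda}{i-1}s_{i-1} \qquad (i \ge 2).
\]
Using $1+2\lambda/j \le (1+1/j)^{2\lambda}$, we deduce that $s_i \le \lambda\sum_{j \le i}(i/j)^{2\lambda} \ll i^4$ for $i \le q$. Hence $x_t \ll t^3$, as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{full} when $D \le 2k$]
Put $t=D-k$, so that $1 \le t \le k$. By \eqref{height} with $y=D-1$, the forms $f$ and $g$ are coprime with probability $1-O(k/q)$. Fix a coprime pair, take $\omega \in R_{2D-2}^*$ from Lemma \ref{duality}, and define
\[
F(\Delta)=|Z(\Delta\omega)| \qquad (\deg\Delta \le t).
\]
By Lemma \ref{duality}(i), we have $F(1)=n(f,g)$.

Let $u$ and $v$ be coprime, with $\deg(\Delta uv) \le t$. The sets $Z(\Delta u\omega)$ and $Z(\Delta v\omega)$ lie in $Z(\Delta uv\omega)$. Their intersection is $Z(\Delta\omega)$, by \eqref{bezout} with $n=D-2-\deg\Delta$. Thus $F$ satisfies \eqref{super}.

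By Lemma \ref{duality}(ii), the map $\Delta \mapsto \Delta\omega$ is a bijection from $R_{t-1}$ to $\ker_k(f,g)$, and from $R_t$ to $\ker_{k-1}(f,g)$. The function $F$ is invariant under non-zero scalars, and the non-zero multiples of elements of $\cM_i$ make up at least half of $R_i$. We now apply Lemma \ref{tree} and average over $f$ and $g$, using the concavity of the square root. By Lemmas \ref{down} and \ref{crowd}, we obtain
\begin{align*}
\EE\,\phi_-(n(f,g)) &\ll \bigl(k^3\,\EE_k\,\phi_-(|Z|)\bigr)^{1/2}+\bigl(k^4\,\EE_{k-1}\,\phi_+(|Z|)\bigr)^{1/2}+k/q\\
&\ll (k^4/q)^{3/8} \le C^{-3/8}.
\end{align*}
The result follows, as $C$ is large.
\end{proof}

\section{The case when the degree is large}\label{s:large}

Suppose finally that $D>2k$. We say that $h$ is \emph{related} to $(f,g)$ if
\begin{equation}\label{relation}
af+bg+ch=0
\end{equation}
for some $a,b,c \in R_{k-1}$ with $c \ne 0$. If $h$ is not related to $(f,g)$, then $hR_{k-1}$ meets $fR_{k-1}+gR_{k-1}$ trivially, so $\ker(h)$ covers a proportion $q^{-k}$ of $\ker(f,g)$. The number $m_0$ of members of $Z$ that are not related to $(f,g)$ therefore satisfies
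\begin{equation}\label{unrelated}
\EE_k\,m_0 \le Nq^{-k} \le 2.
\end{equation}

Thus almost all of the crowd is related to $(f,g)$. We shall see that, after common factors have been cancelled from \eqref{relation}, the coefficient $c$ usually divides $\Delta$. If $\Delta$ has no small prime factor, then this forces $a$, $b$ and $c$ to be constants. The difficulty is that $c$ might instead share a prime with $\gcd(f,g)$, and there may be very many such primes. To deal with this, we construct substitutes for the speeds which satisfy the same relations but have small degree.

\begin{lem}[Substitute speeds]\label{model}
There is a set $\cA \subseteq \cG$ with $|\cG \setminus \cA| \ll q^{-3/8}N$, and there are non-zero forms $u_h$ $(h \in \cA)$ of a common degree $O(k^2\log q)$, with the following property. For each $f \in \cA$ there are forms $p_{f,h}$ $(h \in \cA)$ of a common degree $O(k^3\log^2q)$, with $p_{f,f} \ne 0$, such that
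\[
\sum_{i=1}^3a_ih_i=0 \quad \Longrightarrow \quad \sum_{i=1}^3a_i\frac{p_{f,h_i}}{u_{h_i}}=0 \qquad (a_i \in R_{k-1},\ h_i \in \cA).
\]
\end{lem}

\begin{proof}
We first show that a few speeds generate most of the others. Call a triple $(f,g,h) \in \cG^3$ \emph{proper} if its three pairs all have height at least $k$, and $h$ is related to $(f,g)$. The height condition forces $abc \ne 0$ in \eqref{relation}, so this notion is symmetric in $f,g,h$. With $\alpha$ uniform in $R_{D+k-1}^*$, put
\[
\kappa(f,g,h)=\tfrac12q^{2k-1}\,\PP\bigl(f,g,h \in Z(\alpha) \text{ and } |Z(\alpha)| \le 2q\bigr)
\]
for proper triples, and $\kappa(f,g,h)=0$ otherwise. This function is symmetric. Let $\kappa(f,g)=\sum_h\kappa(f,g,h)$.

For $\alpha \in \ker(f,g)$, let $m_1$ be the number of $h \in Z(\alpha)$ for which $(f,g,h)$ is proper if $|Z(\alpha)| \le 2q$, and let $m_1=0$ otherwise. Then $2q\kappa(f,g)$ is the mean of $m_1$ over $\ker(f,g)$. In particular $\kappa(f,g) \le 1$. Let $\Gamma$ be the set of pairs of height less than $k$, and let $b'_\Gamma$ be defined like $b_\Gamma$ with $g$ in place of $f$. Then
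\[
\phi_-(m_1) \le \phi_-(|Z|)+\phi_+(|Z|)+1_{(f,g) \in \Gamma}+b_\Gamma+b'_\Gamma+m_0/q.
\]
By Lemmas \ref{down} and \ref{crowd} and \eqref{unrelated}, we have $\EE_k\,\phi_-(m_1) \ll q^{-3/4}$. Consequently
\[
\PP(\kappa(f,g)<1/4) \ll q^{-3/4}.
\]
Call $f$ \emph{good} if $\kappa(f,h) \ge 1/4$ for all but at most $q^{-3/8}N$ elements $h \in \cG$. Then all but $O(q^{-3/8}N)$ elements of $\cG$ are good.

Let $\cA_0=\{g_0\}$, where $g_0$ is good. Given a set $\cA_i$ of good elements, let $\cB_i$ be the set of the remaining good elements. We stop if $|\cB_i|<2q^{-3/8}N$. Otherwise
\[
\sum_{g \in \cG}\ \sum_{f \in \cA_i,\,h \in \cB_i}\kappa(f,g,h)=\sum_{f \in \cA_i,\,h \in \cB_i}\kappa(f,h) \ge \frac{|\cA_i||\cB_i|}8.
\]
Choose $g=g_{i+1}$ so that the inner sum on the left is at least $|\cA_i||\cB_i|/(8N)$. Each $h$ contributes at most $\kappa(g_{i+1},h) \le 1$ to this sum. So at least $|\cA_i||\cB_i|/(8N)$ elements $h \in \cB_i$ are related to $(f,g_{i+1})$ for some $f \in \cA_i$. We add them to $\cA_i$ to form $\cA_{i+1}$.

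One of $\cA_i$ and $\cB_i$ has at least $N/4$ elements. Hence at each step $|\cA_{i+1}| \ge \frac{33}{32}|\cA_i|$ or $|\cB_{i+1}| \le \frac{31}{32}|\cB_i|$. The process therefore stops after $r \ll k\log q$ steps, and we put $\cA=\cA_r$.

We claim that each $h \in \cA_i$ satisfies an equation
\[
u_hh=x_{h,0}g_0+\cdots+x_{h,i}g_i,
\]
with coefficients in $R_{i(k-1)}$ and $u_h \ne 0$. This is clear for $i=0$. To pass from $i$ to $i+1$, multiply the existing equations by $Y^{k-1}$. For a new element $h$, multiply its relation \eqref{relation} by $u_f$ and substitute the equation for $f$ from stage $i$. Taking $i=r$, we obtain
\[
u_hh=\mathbf x_h \cdot \mathbf g \qquad (h \in \cA),
\]
where $\mathbf g=(g_0,\ldots,g_r)$, and where $u_h$ and the entries of $\mathbf x_h$ lie in $R_s$ with $s=r(k-1)$.

To each relation $\sum a_ih_i=0$ as in the statement, attach the vector
\[
u_{h_1}u_{h_2}u_{h_3}\sum_{i=1}^3\frac{a_i\mathbf x_{h_i}}{u_{h_i}} \in R_{3s+k-1}^{\,r+1}.
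\]
Form the matrix with these vectors as rows. Its null space over $\FQ(X,Y)$ contains $\mathbf g$. If its rank is $r'$ then, by Cramer's rule, the null space is spanned by vectors whose entries are zero or, up to sign, minors of order $r'$. These entries are forms of degree $r'(3s+k-1) \ll k^3\log^2q$. Given $f \in \cA$, we have $\mathbf x_f \cdot \mathbf g \ne 0$, so one of the spanning vectors $\mathbf z$ has $\mathbf x_f \cdot \mathbf z \ne 0$. The forms $p_{f,h}=\mathbf x_h \cdot \mathbf z$ have the required properties.
\end{proof}

Call a non-zero form \emph{rough} if it has no prime factor of degree less than $k$. We need the following standard estimate.

\begin{lem}[Rough forms]\label{rough}
If $n \ge k$ then a proportion at least $1/(8k)$ of $R_n$ is rough.
\end{lem}

\begin{proof}
Let $\rho(n)$ be the proportion of rough elements in $\cM_n$, so that $\rho(0)=1$. It suffices to show that $\rho(n) \ge 1/(4k)$ for $n \ge k$. Summing the degrees of the prime factors of all rough elements of $\cM_n$ gives
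\[
n\rho(n) \ge \sum_{e=k}^n(1-2q^{-e/2})\rho(n-e) \ge \frac12+\sum_{i=k}^{n-k}\rho(i).
\]
By induction, the right-hand side is at least $\frac12+\frac{(n-2k+1)_+}{4k} \ge \frac n{4k}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{full} when $D>2k$]
We use the notation of Lemma \ref{model}. Call $(f,g)$ \emph{admissible} if
\[
f,g \in \cA, \qquad H(f,g)>2k, \qquad \gcd(g,p_{f,f})=\gcd(f,u_g)=1.
\]
By (b) and \eqref{height}, a random pair fails to be admissible with probability
\begin{equation}\label{inadmissible}
\ll q^{-3/8}+k^3q^{-1}\log^2q \ll q^{-1/4}\log^2q.
\end{equation}
Now let $\Gamma$ be the set of pairs $(f,h)$ such that either $h \notin \cA$, or $h \in \cA$ and $\gcd(f,u_h) \ne 1$. In the same way, we have $|\Gamma|/N^2 \ll q^{-3/8}$.

Fix an admissible pair, and write $H=H(f,g)$ and $d=\gcd(f,g)$. Put
\[
\sigma=p_{f,f}u_g, \qquad \sigma'=p_{f,g}u_f.
\]
These forms have the same degree, and $\sigma$ is coprime to $d$. For each prime $P \mid d$ of degree $e<k$, define
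\[
J_P=\{(xf+yg)/P : x,y \in R_{k-1+e},\ P \mid x\sigma+y\sigma'\} \le R_{D+k-1}.
\]
The map $(x,y) \mapsto xf+yg$ is injective here, since $k-1+e<H$, and divisibility by $P$ imposes at most $e$ linear conditions. So $\dim J_P \ge 2k+e$. As $J_P$ contains $fR_{k-1}+gR_{k-1}$, a proportion at most $q^{-e}$ of $\ker(f,g)$ vanishes on $J_P$. Call $\alpha \in \ker(f,g)$ \emph{exceptional} if it vanishes on some $J_P$. By (b) and \eqref{mertens}, the probability that $(f,g)$ is admissible and $\alpha$ is exceptional is
\begin{equation}\label{exceptional}
\ll q^{-2}\sum_{\deg P<k}q^{-\deg P} \ll k/q^2.
\end{equation}

\medskip
\noindent\textbf{Claim.} Suppose that $\alpha \in \ker(f,g)$ is not exceptional and that $\Delta(\alpha)$ is rough. If $h \in Z(\alpha)$ is related to $(f,g)$, and $(f,h) \notin \Gamma$, then $h$ lies in the $\FQ$-span of $f$ and $g$.
\medskip

To see this, cancel common factors in \eqref{relation}. Then $\gcd(a,b,c)=1$ and $a,b,c \in R_\mu$ for some $\mu<k$.

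We first show that $c$ is coprime to $d$. Suppose that a prime $P$ divides both, and note that its degree $e$ is less than $k$. Lemma \ref{model} gives
\[
(a\sigma+b\sigma')u_h+cp_{f,h}u_fu_g=0.
\]
Since $P \mid f$ and $(f,h) \notin \Gamma$, we have $P \nmid u_h$, so $P \mid a\sigma+b\sigma'$. As $P \nmid \sigma$ and $\gcd(a,b,c)=1$, it follows that $P \nmid b$. Let $x,y$ be as in the definition of $J_P$. By \eqref{bezout}, there exists $z \in R_{k-1+e-\mu}$ with $y \equiv zb \pmod P$. Then $P$ divides $(x-za)\sigma$, so $x \equiv za \pmod P$. Therefore
\[
\frac{xf+yg}P=\frac{x-za}P\,f+\frac{y-zb}P\,g-\frac{zc}P\,h \in fR_{k-1}+gR_{k-1}+hR_{k-1}.
\]
Thus $\alpha$ vanishes on $J_P$, contrary to our assumption.

Since $c$ is coprime to $d$, the relation shows that $d \mid h$. Write $f=df_1$, $g=dg_1$, $h=dh_1$ and $\Delta=\Delta(\alpha)$. We have $h_1\Delta\omega=h\alpha=0$, so Lemma \ref{duality}(i) gives
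\[
h_1\Delta=a'f_1+b'g_1
\]
for some $a',b' \in R_{H-1-k}$. Eliminating $h_1$, we find that
\[
(a\Delta+ca')f_1+(b\Delta+cb')g_1=0.
\]
The coefficients have degree $H-1-k+\mu<H$, so they vanish. Hence $c$ divides $a\Delta$ and $b\Delta$, and so $c \mid \Delta$. But $\Delta$ is rough and $\deg c<k$. Therefore $\mu=0$, which proves the claim.

Under the hypotheses on $\alpha$ in the claim, every member of $Z(\alpha)$ is counted by $n(f,g)$, by $m_0$, or by the set in the definition of $b_\Gamma$. So for an admissible pair and any $\alpha \in \ker(f,g)$,
\[
1_{\Delta(\alpha)\text{ rough}}\cdot\phi_-(n(f,g)) \le \phi_-(|Z(\alpha)|)+m_0/q+b_\Gamma+1_{\alpha\text{ exceptional}}.
\]
The form $\Delta(\alpha)$ is uniform in $R_{H-1-k}$, and $H-1-k \ge k$. By Lemma \ref{rough}, it is rough with probability at least $1/(8k)$. We now average over $\alpha$ and over the admissible pairs, using Lemma \ref{crowd}, \eqref{unrelated} and \eqref{exceptional}. Bounding the contribution of the other pairs by \eqref{inadmissible}, we obtain
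\[
\EE\,\phi_-(n(f,g)) \ll q^{-1/4}\log^2q+k\bigl(q^{-3/4}+q^{-3/8}\log q+kq^{-2}\bigr) \ll q^{-1/8}\log q.
\]
The result follows, as $q$ is large.
\end{proof}

This completes the proof of Proposition \ref{full}, and with it the proofs of Proposition \ref{approx} and of Theorems \ref{inverse} and \ref{main}.

\end{document}
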